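\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\drs}{\Delta_{\rho|\sigma}}
\newcommand{\orho}{\Omega_{\rho}}
\newcommand{\osig}{\Omega_{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Ke Li's lemma in general von Neumann algebras\\ by a rank estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ke Li's lemma provides a test between two quantum states whose errors are controlled by a spectral projection of their relative modular operator. Pautrat and Wang extended it to general von Neumann algebras. We give a short proof of their theorem, with the same test and the same constants, for normal states that need not be faithful. The first error is the squared norm of a single element of Haagerup's $\Lp2$ space, and we bound it by splitting this element into an operator of small norm and an operator of rank at most one. No orthogonalization, double operator integral or approximation of the test is needed.
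\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a quantum system, described by a von Neumann algebra $\M$, has been prepared in one of two known normal states $\rho$ and $\sigma$, and that we must guess which one from a single measurement. A \emph{test} is an orthogonal projection $T\in\M$: we answer $\sigma$ on the outcome $1$ and $\rho$ on the outcome $0$. The probabilities of a wrong answer under $\rho$ and under $\sigma$ are
\[
\alpha(T)=\rho(T),\qquad \beta(T)=\sigma(1-T).
\]
Ke Li's lemma asserts that for each $\epsilon>0$ some test satisfies
\begin{equation}\label{eq:keli}
\alpha(T)\le\epsilon,\qquad
\beta(T)\le\langle\osig,\ind_{(\epsilon,\infty)}(\drs)\,\osig\rangle ,
\end{equation}
where $\osig$ is the vector representing $\sigma$ and $\drs$ is the relative modular operator.

Li \cite{Li} proved this for matrices, by a Gram--Schmidt procedure, on the way to the second order asymptotics of Stein's lemma. The modular formulation \eqref{eq:keli} is due to Datta, Pautrat and Rouz\'e \cite{DPR}, and separable Hilbert spaces were treated in \cite{KMW}. The theorem for general von Neumann algebras is due to Pautrat and Wang \cite{PW}, and theirs is the only proof in that generality known to us. They observed that Li's test is the support of the vector
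\[
\xi=\ind_{[0,\epsilon]}(\drs)\,\osig ,
\]
a description which makes sense in any algebra and gives the bound on $\beta(T)$ at once. Nearly all the work lies in the bound on $\alpha(T)$, and it is this part that we simplify.

The argument is best seen first for matrices. Let $\rho$ and $\sigma$ have invertible density matrices $\varrho$ and $\varsigma$, so that $\osig=\varsigma^{1/2}$ and $\drs X=\varrho X\varsigma^{-1}$. Let $b_1,\dots,b_d$ be an orthonormal eigenbasis of $\varsigma$, with eigenvalues $\nu_1\ge\dots\ge\nu_d$. Then $T$ is the projection onto the range of the matrix $\xi$, and
\[
\xi b_j=\nu_j^{1/2}\,\ind_{[0,\epsilon\nu_j]}(\varrho)\,b_j .
\]
Fix $k$ and put $p=\ind_{(\epsilon\nu_k,\infty)}(\varrho)$. The matrix $p\xi$ annihilates $b_k,\dots,b_d$, so its rank is less than $k$. So is the rank of $pT$, which has the same range. Hence
\begin{equation}\label{eq:split}
\varrho^{1/2}T=\varrho^{1/2}(1-p)T+\varrho^{1/2}pT
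\end{equation}
is the sum of a matrix of norm at most $(\epsilon\nu_k)^{1/2}$ and a matrix of rank less than $k$. Its $k$-th singular value is therefore at most $(\epsilon\nu_k)^{1/2}$. Summing the squares gives $\rho(T)\le\epsilon\sum_k\nu_k=\epsilon$.

This argument uses only ranks and singular values. Both survive in a general von Neumann algebra, because Haagerup's densities are affiliated with a larger algebra that has a trace. The general case is even shorter in one respect. The $\Lp2$ norm is then itself a singular number, so one decomposition \eqref{eq:split} suffices and there is nothing to sum.

Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:proof} contains the theorem and its proof. Section~\ref{sec:discussion} compares the proof with earlier work.

\section{Modular theory and Haagerup's spaces}
\label{sec:prelim}

Our references are Terp's notes \cite{Terp} on Haagerup's construction \cite{Haagerup}, and the paper of Fack and Kosaki \cite{FK}.

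\paragraph{Rank and singular numbers.}
Let $\N$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. The $\tau$-measurable operators form a $*$-algebra containing $\N$, with sums and products taken to be closures of the usual ones \cite[Chapter~I]{Terp}. All products below are computed in this algebra.

If $X=U|X|$ is the polar decomposition of a measurable operator, its left and right supports are the projections $\ell(X)=UU^*$ and $r(X)=U^*U$ of $\N$. For $a\in\N$ we have $aX=0$ if and only if $a\,\ell(X)=0$, and $Xa=0$ if and only if $r(X)\,a=0$. Since $\tau$ is a trace, we can define
\[
\rk X=\tau(\ell(X))=\tau(r(X)).
\]
The singular numbers of $X$ are
\begin{equation}\label{eq:mu}
\mu_t(X)=\inf\big\{\|Xe\| : e\in\N\text{ a projection},\ \tau(1-e)\le t\big\},\qquad t>0,
\end{equation}
where $\|\cdot\|$ is the operator norm. By \cite[Lemma~2.5]{FK},
\begin{equation}\label{eq:ideal}
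\mu_t(aXb)\le\|a\|\,\mu_t(X)\,\|b\|\qquad(a,b\in\N),
\end{equation}
and $X=0$ if $\mu_t(X)=0$ for all $t>0$.

\paragraph{Haagerup's spaces.}
Any von Neumann algebra $\M$ is a unital subalgebra of such an $\N$, a crossed product of $\M$ by a modular group. Among the measurable operators there are two $\M$-bimodules $\Lp1(\M)$ and $\Lp2(\M)$ with the following properties \cite[Chapter~II]{Terp}.
\begin{itemize}
\item $\Lp1(\M)$ is a Banach space with a linear functional $\tr$ (not to be confused with $\tau$). The normal states $\rho,\sigma$ have positive densities $\varrho,\varsigma\in\Lp1(\M)$, so that $\rho=\tr(\varrho\,\cdot)$ and $\sigma=\tr(\varsigma\,\cdot)$.
\item $\Lp2(\M)$ is a Hilbert space for $\langle\eta,\zeta\rangle=\tr(\eta^*\zeta)$. If $\eta,\zeta\in\Lp2(\M)$, then $\ell(\eta)\in\M$ and $\|\eta\zeta\|_1\le\|\eta\|_2\|\zeta\|_2$.
\item Left multiplication on $\Lp2(\M)$, with $J\eta=\eta^*$ and the cone of positive operators, is a standard representation of $\M$. In it, $\orho=\varrho^{1/2}$ and $\osig=\varsigma^{1/2}$.
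\item For positive $h\in\Lp1(\M)$, for $\eta\in\Lp2(\M)$ and for $c,t>0$,
\begin{equation}\label{eq:weak}
\tau\big(\ind_{(c,\infty)}(h)\big)=c^{-1}\tr h,\qquad \mu_t(\eta)=t^{-1/2}\|\eta\|_2 .
\end{equation}
\end{itemize}
The first formula in \eqref{eq:weak} is \cite[Lemma~II.5]{Terp}. The second is its restatement for $h=\eta^*\eta$, see \cite[Lemma~4.8]{FK}.

\paragraph{The relative modular operator.}
Let $s\in\M$ be the support of $\sigma$. The map $x\osig\mapsto sx^*\orho$, $x\in\M$, is closable, and its closure is $J\drs^{1/2}$, where $\drs$ is a nonnegative self-adjoint operator on $\overline{\M\osig}$; see \cite{Araki} or \cite[Section~5.2]{JOPS}. It is customary to extend $\drs$ by zero on the orthogonal complement, which does not affect \eqref{eq:keli}. Thus
\begin{equation}\label{eq:delta}
\M\osig\text{ is a core for }\drs^{1/2},\qquad \drs^{1/2}\big(x\varsigma^{1/2}\big)=\varrho^{1/2}xs\quad(x\in\M).
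\end{equation}
When $\sigma$ is faithful, $s=1$ and $\overline{\M\osig}=\Lp2(\M)$. All standard representations are unitarily equivalent, so nothing is lost by working in this one.

\section{The result and its proof}
\label{sec:proof}

\begin{theo}\label{theo:main}
Let $\rho$ and $\sigma$ be normal states on a von Neumann algebra $\M$, and let $\epsilon>0$. Put $\xi=\ind_{[0,\epsilon]}(\drs)\,\osig$. Then the projection $T=\ell(\xi)\in\M$ satisfies
\[
\alpha(T)\le\epsilon,\qquad
\beta(T)\le\langle\osig,\ind_{(\epsilon,\infty)}(\drs)\,\osig\rangle .
\]
\end{theo}

\begin{rema}
For faithful states this is Theorem~1 of \cite{PW}, and $T$ is the test defined there. That faithfulness can be dropped is indicated in a remark of \cite{PW}. Here it requires no separate argument.
\end{rema}

The second bound is obtained as in \cite{PW}. Since $(1-T)\xi=0$,
\[
\beta(T)=\|(1-T)(\osig-\xi)\|_2^2\le\|\osig-\xi\|_2^2
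=\langle\osig,\ind_{(\epsilon,\infty)}(\drs)\,\osig\rangle .
\]
For the first bound, fix $\delta>\epsilon$ and consider the two projections of $\N$
\[
p=\ind_{(\delta,\infty)}(\varrho),\qquad q=\ind_{[0,1]}(\varsigma).
\]
By \eqref{eq:weak}, $\tau(1-q)=\tr\varsigma=1$.

\begin{lemm}\label{lem:corner}
We have $p\,\xi\,q=0$.
\end{lemm}

\begin{proof}
Every $\eta$ in the domain of $\drs^{1/2}$ satisfies
\begin{equation}\label{eq:intertwine}
\varrho^{1/2}\eta=\big(\drs^{1/2}\eta\big)\,\varsigma^{1/2}.
\end{equation}
Indeed, by \eqref{eq:delta} this holds on the core $\M\osig$, and both sides are continuous from the graph norm of $\drs^{1/2}$ to $\Lp1(\M)$.

By the spectral theorem, the vectors $\xi_n=\drs^{n/2}\xi$ are defined for all $n\ge0$, and $\|\xi_n\|_2\le\epsilon^{n/2}$. Applying \eqref{eq:intertwine} $n$ times gives $\varrho^{n/2}\xi=\xi_n\,\varsigma^{n/2}$, and so
\[
p\,\xi\,q=\big(p\varrho^{-n/2}\big)\,\xi_n\,\big(\varsigma^{n/2}q\big).
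\]
The outer factors are bounded functions of $\varrho$ and $\varsigma$, of norm at most $\delta^{-n/2}$ and $1$ respectively. By \eqref{eq:ideal} and \eqref{eq:weak},
\[
\mu_t(p\,\xi\,q)\le t^{-1/2}(\epsilon/\delta)^{n/2}\qquad\text{for all }t>0\text{ and }n\ge0 .
\]
Letting $n\to\infty$ proves the lemma.
\end{proof}

We can now finish the proof of Theorem~\ref{theo:main}. Because $T=\ell(\xi)$, an element of $\N$ annihilates $pT$ from the left exactly when it annihilates $p\xi$ from the left, so $\ell(pT)=\ell(p\xi)$. By Lemma~\ref{lem:corner}, $r(p\xi)\le1-q$. Hence
\begin{equation}\label{eq:rank}
\rk(pT)=\rk(p\xi)\le\tau(1-q)=1 .
\end{equation}
The projection $e=1-r(pT)$ therefore satisfies $\tau(1-e)\le1$ and $pTe=0$. From \eqref{eq:weak} and \eqref{eq:mu} we get
\[
\rho(T)^{1/2}=\|\varrho^{1/2}T\|_2=\mu_1\big(\varrho^{1/2}T\big)
\le\|\varrho^{1/2}Te\|=\|\varrho^{1/2}(1-p)Te\|\le\delta^{1/2}.
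\]
As $\delta>\epsilon$ was arbitrary, $\alpha(T)\le\epsilon$.\qed

\section{Comparison with earlier proofs and bounds}
\label{sec:discussion}

Three ingredients of the proof come from \cite{PW}: the definition of the test together with the bound on $\beta(T)$, the use of Haagerup's formula \eqref{eq:weak} to pass from states to the trace $\tau$, and the use of the equivalence of left and right supports. Two others are classical. Estimating a singular number by discarding an operator of small rank is the min--max principle, in the form given in \cite{FK}. Lemma~\ref{lem:corner} is an instance of the principle, familiar from Arveson's theory of spectral subspaces \cite{Arveson}, that a one-sided spectral condition makes an operator triangular.

What is new is that these ingredients are applied to $T$ itself, at a single threshold. In \cite{PW}, the vector $\xi$ is written as a double integral against the spectral measures of $\varrho$ and $\varsigma$ and approximated by Riemann sums. A semicontinuity lemma for supports transfers the problem to these sums, whose terms are estimated one by one before a passage to the limit. All of this is replaced by Lemma~\ref{lem:corner} and the rank estimate \eqref{eq:rank}.

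We also avoid a delicate step of that route. In \cite{PW} the support of a Riemann sum is bounded above by the sum of the supports of its terms. These supports need not be orthogonal, and a join of projections is not in general dominated by their sum, as two distinct non-orthogonal lines in $\mathbb C^2$ show. No such comparison occurs above.

Other upper bounds on the errors in terms of $\drs$ are available. The Chernoff bound holds in every von Neumann algebra \cite{JOPS}, and is the modular testing bound used in the recent papers \cite{CFLS,Gao}. For density operators on a separable Hilbert space, Cheng and Liu \cite{CL} sharpened it to a harmonic mean bound. These results estimate a weighted sum of the two errors by the expectation of a smooth function of $\drs$. We do not know how to recover from them the sharp cutoff and the constants of \eqref{eq:keli}. The constant in the first bound cannot be lowered: if $\rho=\sigma$ is faithful and $\epsilon=1$, then $\drs\osig=\osig$, so the second bound forces $T=1$ and $\alpha(T)=\epsilon$.

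Since the statement and the test are unchanged, the present proof can be used as it stands in the applications of \eqref{eq:keli} to Stein's lemma and its second order refinement given in \cite{DPR} and \cite[Section~4]{PW}.

\begin{thebibliography}{99}

\bibitem{Araki}
H.~Araki, Relative entropy for states of von Neumann algebras II, \emph{Publ. Res. Inst. Math. Sci.} 13 (1977), 173--192.

\bibitem{Arveson}
W.~Arveson, On groups of automorphisms of operator algebras, \emph{J. Funct. Anal.} 15 (1974), 217--243.

\bibitem{CL}
H.-C.~Cheng and P.-C.~Liu, Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics, arXiv:2606.06246 (2026).

\bibitem{CFLS}
R.~Correa da Silva, M.~B.~Fr\"ob, G.~Lechner and L.~Sangaletti, Integral representations of $f$-divergences for general von Neumann algebras, arXiv:2607.05195 (2026).

\bibitem{DPR}
N.~Datta, Y.~Pautrat and C.~Rouz\'e, Second-order asymptotics for quantum hypothesis testing in settings beyond i.i.d.\ -- quantum lattice systems and more, \emph{J. Math. Phys.} 57 (2016), 062207.

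\bibitem{FK}
T.~Fack and H.~Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{Gao}
L.~Gao, A generalized quantum Stein lemma on von Neumann algebras, arXiv:2610.02134 (2026).

\bibitem{Haagerup}
U.~Haagerup, $L^p$-spaces associated with an arbitrary von Neumann algebra, in \emph{Alg\`ebres d'op\'erateurs et leurs applications en physique math\'ematique}, CNRS, Paris, 1979, 175--184.

\bibitem{JOPS}
V.~Jak\v{s}i\'c, Y.~Ogata, C.-A.~Pillet and R.~Seiringer, Quantum hypothesis testing and non-equilibrium statistical mechanics, \emph{Rev. Math. Phys.} 24 (2012), 1230002.

\bibitem{KMW}
S.~Khabbazi Oskouei, S.~Mancini and M.~M.~Wilde, Union bound for quantum information processing, \emph{Proc. R. Soc. A} 475 (2019), 20180612.

\bibitem{Li}
K.~Li, Second-order asymptotics for quantum hypothesis testing, \emph{Ann. Statist.} 42 (2014), 171--189.

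\bibitem{PW}
Y.~Pautrat and S.~Wang, Ke Li's lemma for quantum hypothesis testing in general von Neumann algebras, \emph{Ann. Henri Poincar\'e} 24 (2023); arXiv:2010.02177. Our comments refer to the arXiv text.

\bibitem{Terp}
M.~Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, notes, University of Copenhagen, 1981.

\end{thebibliography}

\end{document}
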